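\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\begin{document}

\title{THE FATE OF THE ELECTROWEAK VACUUM AT TWO LOOPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The measured Higgs and top masses favour a metastable electroweak vacuum, whose decay rate has been known completely only at one loop. I calculate all the two-loop terms that are enhanced by the smallness of the Higgs self-coupling, with their full dependence on the top Yukawa and the three gauge couplings. The outcome is a closed formula for the flat-space rate whose relative error vanishes at weak coupling. The top--gluon term is also found exactly, in terms of polygamma functions.
\end{abstract}

\section{Preamble}

Reviewing the prospects for the LHC in 2010, Ellis~\cite{Ellis} emphasized that the Standard Model could hold up to the Planck scale with a stable vacuum only for $130 \lesssim m_h \lesssim 180$~GeV, and that the data leaned towards instability~\cite{EEGHR}. The Higgs boson has since appeared at 125~GeV, below the refined stability bound for the central value of the top mass~\cite{NNLO}. The quantitative question about the fate of the Standard Model is therefore how fast its vacuum decays.

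\section{Open Questions about the Lifetime}

The decay proceeds through a bounce~\cite{CC} with classical action $8\pi^2/3|\lambda|$, where the potential is $\lambda(H^\dagger H)^2$. The one-loop correction was calculated in~\cite{IRS}, completed in~\cite{AFS} and corrected in~\cite{Baratella}, which quotes a rate of $10^{-871}$~Gyr$^{-1}$Gpc$^{-3}$. At two loops the effective potential is known~\cite{FJJ}, but it does not determine the action of an inhomogeneous field. Very recently, Abu-Ajamieh~\cite{AA} reduced the top--gluon graph in the bounce background to an integral and evaluated it numerically. That paper leaves open the inhomogeneous electroweak and Yukawa terms and the shift of the saddle point.

These omissions matter because $\lambda$ is small. At the relevant scale the couplings $g, g', g_s, y_t$ have a common size $\bar g \simeq 0.5$, whereas $|\lambda| \simeq 0.01 \simeq \bar g^3/4\pi$. I therefore count
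\begin{equation}
|\lambda| \sim \bar g^{\,3}, \qquad \bar g \to 0 ,
\label{counting}
\end{equation}
and do not display powers of $\ln \bar g$ in error estimates. The one-loop formula then misses terms of order $1/\bar g$ in the exponent, so it does not fix the normalization of the rate. I shall keep everything through order $\bar g$. Gravity, the Higgs mass parameter and the light Yukawa couplings are neglected.

\section{The Decay Rate}

Write $\phi^2 = 2H^\dagger H$, $\kappa = 1/16\pi^2$ and
\[
t = \tfrac12 y_t^2\phi^2, \quad w = \tfrac14 g^2\phi^2, \quad z = \tfrac14 (g^2+g'^2)\phi^2, \quad s = g_s^2\phi^2, \quad \ell_x = \ln\frac{x}{\mu^2} - 1 .
\]
Using running $\overline{\rm MS}$ couplings and setting $\phi = \mu$, define
\begin{equation}
\Lambda(\mu) = \frac{\lambda + \kappa\lambda_1 + \kappa^2\lambda_2}{f^2}, \qquad f = 1 + \kappa f_1 + \kappa^2 f_2 ,
\label{Lambda}
\end{equation}
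where
\begin{align}
\phi^4\lambda_1 &= 6w^2(\ell_w + \tfrac16) + 3z^2(\ell_z + \tfrac16) - 12t^2(\ell_t - \tfrac12), \nonumber\\
\phi^2 f_1 &= 6w(\ell_w - 1) + 3z(\ell_z - 1) + t(2 - 6\ell_t).
\label{oneloop}
\end{align}
Here $\kappa^2\lambda_2\phi^4/4$ is the known two-loop Landau-gauge potential with $\lambda$ and the scalar masses set to zero~\cite{FJJ,NNLO}. The coefficient $f_2$ is new, and is given in (\ref{f2}).

Let $\Lambda$ reach its minimum $-\delta < 0$ at $\mu_*$, with $\Lambda'' \equiv d^2\Lambda/d(\ln\mu)^2$ of its natural size $\bar g^6$. Define, at that scale,
\[
B = \frac{8\pi^2}{3\delta}, \quad \omega = \frac{B\Lambda''}{\delta}, \quad t_* = \frac{y_t^2}{\delta}, \quad w_* = \frac{g^2}{2\delta}, \quad z_* = \frac{g^2+g'^2}{2\delta}.
\]
The main result is that the decay rate per unit volume is
\begin{align}
\frac{\Gamma}{V} = {}& \pi e^{c_0}\,\mu_*^4\, B^{5/2} \Big(\frac{2}{\delta}\Big)^{3/2} \Big(\frac{2\pi}{\omega}\Big)^{1/2} \frac{t_*^{11/60}}{(w_*^2 z_*)^{19/60}} \nonumber\\
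&\times \exp\Big[ -B + \frac{8}{\omega} - \frac{13\omega}{72} - \frac{5}{63w_*} - \frac{5}{126z_*} - \frac{31}{1260t_*} + {\cal O}(\bar g^2) \Big],
\label{rate}
\end{align}
with $c_0 = \zeta'(-3) + \frac{25}{2}\zeta'(-1) - \frac{73}{32}$.

Integrating out heavy fields before finding the bounce is an idea of Weinberg~\cite{Weinberg}, and the importance of the field normalization in the Standard Model was stressed in~\cite{Lalak}. I also borrow the map to a sphere~\cite{sphere,AFS}, renormalization with local couplings~\cite{Osborn} and the separation of hard and soft momenta~\cite{regions}.

\section{The Bounce on a Sphere}

A bounce of size $R$ is proportional to $\Omega = e^\sigma = 2R/(R^2+x^2)$. It becomes a constant field on the unit sphere with metric $\Omega^2dx^2$, whose volume is $8\pi^2/3$. The variable $v = R\Omega/2$ has density $6v(1-v)$ on this sphere, so
\begin{equation}
\langle\sigma\rangle = \ln\frac2R - \frac56, \qquad \langle\sigma^2\rangle - \langle\sigma\rangle^2 = \frac{13}{36}, \qquad \langle(\nabla\sigma)^2\rangle = 2 .
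\label{moments}
\end{equation}

In $d = 4-2\epsilon$ dimensions the bare action is unchanged by this map, provided that $H$ is given the conformal squared mass $r = d(d-2)/4$ and each of $g, g', g_s, y_t, \sqrt{\lambda}$ is multiplied by $\Omega^{-\epsilon}$. (Gauge fields have kinetic terms $F^2/4g^2$.) With subtraction scale $\hat\mu$ on the sphere, the renormalized couplings are thus the flat-space couplings run to the local scale $\hat\mu\Omega$.

Local couplings call for a counterterm proportional to $H^\dagger H$, which our bare action does not have. The renormalized theory consequently contains a finite term $\frac12M^2\phi^2$, which is found as follows.

Consider the one-loop pole due to a field of mass $m \propto g_i\phi$. At two derivatives, Weyl invariance allows only $(\nabla m)^2 + 2m^2$ and $m^2(\nabla\ln g_i)^2$. The first is fixed by the contribution of that field to the anomalous dimension $\gamma = \kappa(3y_t^2 - \frac94g^2 - \frac34g'^2)$. The second is absent for the top quark. For a vector of constant mass, the weight $1/g^2$ adds $(\nabla\ln g)^2$ and total derivatives to the squared mass of three polarizations, giving $-3\kappa m^2(\nabla\ln g)^2/2\epsilon$. Since $(\nabla(g\phi))^2 - \nabla(g^2\phi)\cdot\nabla\phi = \phi^2(\nabla g)^2$, field renormalization leaves the pole $\phi^2{\cal M}_1/2\epsilon$, with
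\[
{\cal M}_1 = \sum_i c_i(\nabla g_i)^2, \qquad \sum_i c_ig_i^2 = \kappa\big(3y_t^2 - \tfrac92g^2 - \tfrac32g'^2\big).
\]

Hence $M^2 = {\cal M}_1/\epsilon + {\cal M}_2/\epsilon^2$, plus two-loop simple poles. The anomalous dimension of $M^2$ is $2\gamma$ when $\lambda$ is neglected, so the finiteness of its beta function requires ${\cal M}_2 = \frac14(\beta\cdot\partial - 2\gamma){\cal M}_1$. Write the one-loop beta functions as $b_ig_i$, so that $\nabla g_i = (b_i - \epsilon)g_i\nabla\sigma$. At order $\bar g^4$ the two terms then give $\sum_i c_ig_i^2[-2b_i + \frac14(6b_i - 2\gamma)](\nabla\sigma)^2$. The two-loop simple poles leave only a multiple of $\Box\sigma$, whose average vanishes. (Section~\ref{poles} confirms that there is no pole proportional to the curvature.) Therefore
\begin{equation}
\langle M^2\rangle = -\sum_i c_ig_i^2\,(b_i + \gamma).
\label{M2}
\end{equation}

\section{Which Terms Matter?}

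At the saddle point $\phi^2 \simeq 2/\delta$, so $t, w, z \sim 1/\bar g$ are large compared with the curvature, whereas the Higgs fluctuation has squared mass $h = -2r$. Momenta of the order of the heavy masses are called hard, and those of order unity soft. A hard $L$-loop graph with $j$ powers of the curvature or of $h$ contributes
\[
\bar g^{\,2L-2}\,(\bar g^2/\delta)^{2-j} \sim \bar g^{\,2L+j-4}
\]
to the action. We need $j \le 3$ at one loop, $j \le 1$ at two loops, and nothing at three loops. Reducible graphs are summed by extremizing over $\phi$.

Soft two-loop graphs are of order $\delta$. In a mixed graph the hard loop acts as a local vertex, and gives ${\cal O}(\bar g^2)$ if that vertex contains derivatives or curvature. The only other possibility is a correction to the Higgs mass. Its pole is included in Section~\ref{poles}. The remainder is of order $\beta_0/\delta$, where $\beta_0 = 6\kappa(2w^2 + z^2 - 4t^2)/\phi^4$ is the one-loop $\beta_\lambda$ at $\lambda = 0$. The condition $\Lambda'(\mu_*) = 0$ implies $\beta_0 = {\cal O}(\bar g^2\delta)$ near $\mu_*$, so this is also ${\cal O}(\bar g^2)$. For the same reason, $f_2$ is needed only up to a multiple of $\beta_0$.

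The terms with $j \le 1$, including (\ref{M2}), form the density $f\phi^2 + \frac14f^2\Lambda\phi^4$, and this defines $f$. With $\chi = \sqrt f\phi$ it is $\chi^2 + \frac14\Lambda\chi^4$. For $\Lambda = -\delta$ the saddle is at $\chi^2 = 2/\delta$ and has action $B$. Choose $\hat\mu = \phi$ and put $\mu = \hat\mu e^{\langle\sigma\rangle}$. First-order perturbation theory in $\Lambda + \delta$ and (\ref{moments}) give the action
\begin{equation}
B\Big(1 + \frac{\langle\Lambda + \delta\rangle}{\delta}\Big) = B + \frac\omega2\Big(\ln^2\frac{\mu}{\mu_*} + \frac{13}{36}\Big).
\label{action}
\end{equation}
As $\omega \sim 1$, only $\ln(\mu/\mu_*) = {\cal O}(1)$ is important.

The omitted term in $\Lambda'''$ is ${\cal O}(\bar g^2)$. The distortion of the bounce contributes $B(\Lambda''/\delta)^2 \sim \bar g^3$, and gradients of couplings inside hard loops contribute $B\bar g^6 \sim \bar g^3$. The gradient expansion fails within a distance $1/m$ of the point where $\Omega = 0$. The action density there is of order $m^4$ and the couplings vary fractionally by $\bar g^2$, so the error is again ${\cal O}(\bar g^2)$.

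\section{The Prefactor}

It is convenient to rewrite the known determinants~\cite{AFS,Baratella} on the sphere. The $\overline{\rm MS}$ free energy of a scalar with squared mass $2+x$ obeys
\[
\frac{d{\cal F}}{dx} = \frac{x}{12}\big[\psi(\tfrac32+\nu) + \psi(\tfrac32-\nu) - 1 - \ln\hat\mu^2\big], \qquad \nu^2 = \tfrac14 - x .
\]
Integrate from the false vacuum, $x = 0$, to $\nu = \frac52-\eta$ for the Higgs field and $\nu = \frac32-\eta$ for each Goldstone field. As $\eta\to0$,
\begin{align*}
{\rm Re}\,{\cal F}_h &= \tfrac52\ln\eta + \tfrac{15}{4} - 6\zeta'(-1) - 3\ln\hat\mu, \\
{\cal F}_G &= \tfrac12\ln\eta + \tfrac{13}{36} - 2\zeta'(-1) - \tfrac13\ln\hat\mu .
\end{align*}
The five Higgs modes with eigenvalue $5\eta$ are replaced by the collective-coordinate measure $(B/5\pi)^{5/2}d^4x\,dR/R^5$. The three Goldstone modes with eigenvalue $3\eta$ are replaced by the orbit volume $2\pi^2\phi^3(4\pi/3)^{3/2}$. The negative mode is treated as usual~\cite{CC}. The product is
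\begin{equation}
16\pi B^{5/2}\phi^3\hat\mu^4\,e^{12\zeta'(-1) - 29/6}\,d^4x\,dR/R^5 .
\label{scalars}
\end{equation}

A transverse vector contributes $\frac14\sum_l l(l+3)(2l+3)\ln[1 + x/((l+1)(l+2))]$, and the top quark $-2\sum_n n(n^2-1)\ln(1+t/n^2)$. The two leading orders at large mass are already in (\ref{oneloop}). The remainders are
\begin{align}
{\cal F}_V &= \tfrac{19}{60}\ln x + \zeta'(-3) - \tfrac32\zeta'(-1) + \tfrac{25}{96} + \tfrac{5}{126x} + {\cal O}(x^{-2}), \nonumber\\
{\cal F}_t &= -\tfrac{11}{60}\ln t - 4\zeta'(-3) + 4\zeta'(-1) + \tfrac{31}{1260t} + {\cal O}(t^{-2}),
\label{heavy}
\end{align}
where each constant is minus the zeta-regularized massless free energy.

Now combine (\ref{action})--(\ref{heavy}), use $\hat\mu^4/R^4 = \mu^4e^{10/3}/16$, and perform the Gaussian integral over $\ln\mu$. This gives (\ref{rate}). It remains to find $f_2$.

\section{Hunt for the Two-Loop Term}

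The action at the saddle point is gauge independent, so I use the unitary gauge, with constant couplings. Its hard one-loop terms equal those of the Landau gauge. The leading two-loop terms must then agree too, which identifies $\lambda_2$.

Let $k = d-1$ be the Ricci eigenvalue, and work to first order in the curvature. Let $\theta$ be the geodesic distance, $n = \nabla\theta$, and ${\cal P}$ the parallel transporter. The first heat-kernel coefficient gives the scalar, massive vector and fermion propagators
\begin{gather}
G_x = \big(1 + \tfrac{1}{12}k\theta^2\big)G^{\rm flat}_{x - dk/6}, \qquad D_x = {\cal P}G_{\tilde x} + \nabla\nabla'G_x/x, \nonumber\\
(a_x + b_x\gamma^\mu n_\mu){\cal P}, \qquad a_x = \sqrt x\,G_{\hat x}, \qquad b_x = -G'_{\hat x} + \tfrac14k\theta G_{\hat x},
\label{props}
\end{gather}
where $\tilde x = x+k$ and $\hat x = x + dk/4$. Photons and gluons have no gradient term.

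Omitting a factor $\kappa$ per loop, set $A_x = G_x(0)$ and $I(x,y,z) = \int G_xG_yG_z$. In the hard region, $A$ vanishes for a light field. Integration by parts, with $c = x+y-z$ and the flat relation $\theta G_x' = (2x\partial_x - d + 2)G_x$, gives
\begin{align*}
P(x,y,z) &\equiv \textstyle\int G_x'G_y'G_z = \tfrac12[-cI - A_xA_y + (A_x+A_y)A_z], \\
F(x,y,z) &\equiv \textstyle\int b_xb_yG_z = P(\hat x,\hat y,z) + \tfrac k2(1 + z\partial_z)I, \\
Y(x,y,z) &\equiv \textstyle\int G_{\tilde x}\,({\cal P}\cdot\nabla\nabla'G_y)\,G_z \\
&= -yI(\tilde x,y,z) + A_{\tilde x}A_z - \tfrac k2(2y\partial_y - d + 2)I, \\
Q(x,y,z) &\equiv \textstyle\int(\nabla\nabla'G_x\cdot\nabla\nabla'G_y)\,G_z \\
&= \tfrac14[c^2I + cA_xA_y - (c+2x)A_xA_z - (c+2y)A_yA_z].
\end{align*}

The squared couplings, multiplied by $\phi^2$, enter through
\begin{gather*}
q = \frac{4w(z-w)}{z}, \qquad K = 4s + \frac{4q}{3}, \qquad S = \frac{32w^2 - 40wz + 17z^2}{18z}, \\
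n_w = 36w, \qquad n_z = \frac{160w^2 - 200wz + 103z^2}{3z}.
\end{gather*}
Here $q = e^2\phi^2$, $S$ is the sum of the squared vector and axial $\bar ttZ$ couplings, and $n_x$ sums the squared chiral couplings of the light fermions.

The scalar, pseudoscalar and vector traces are $4(aa-bb)$, $-4(aa+bb)$ and $4[d\,aa + (d-2)bb]$. The Ward identity turns the gradient part of $D_x$ into a Goldstone exchange and a seagull graph. In units of $\kappa^2/\phi^2$, the two-loop energy densities are therefore
\begin{align*}
\bar ttg,\ \bar tt\gamma:\quad & -2K[(d-2)F(t,t,\tilde0) + d\,tI(\hat t,\hat t,\tilde0)], \\
\bar tth:\quad & 6t[tI(\hat t,\hat t,h) - F(t,t,h)], \\
\bar ttZ:\quad & -6(d-2)SF(t,t,\tilde z) - 3d(2S - z)\,tI(\hat t,\hat t,\tilde z) \\
& - 6t[tI(\hat t,\hat t,z) + F(t,t,z) - A_{\hat t}A_z], \\
\bar tbW:\quad & -12(d-2)wF(t,0,\tilde w) - 12t[F(t,0,w) - A_{\hat t}A_w], \\
\text{light fermions}:\quad & -(d-2)\textstyle\sum_{x=w,z}n_xF(0,0,\tilde x), \\
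VVh:\quad & -\textstyle\sum_{x=w,w,z}[d\,x^2I(\tilde x,\tilde x,h) + 2xY(x,x,h) + Q(x,x,h)], \\
\text{pure gauge}:\quad & (2w^2/z)\,U(z) + (q/2)\,U(0).
\end{align*}
With $\tau = dA_{\tilde w} - A_w$, the cubic and quartic gauge vertices give
\[
U(z) = -(X_0 + 2X_1 - X_2) + (1 - \tfrac1d)\,\tau(\tau + 2dA_{\tilde z}).
\]

To find the $X_i$, write the cubic vertex as $F^1_{\mu\nu}V^{2\mu}V^{3\nu}$ plus cyclic permutations. For $V^3 = \nabla\pi$ it reduces to $-\pi(\Delta V^1\cdot V^2 - \Delta V^2\cdot V^1)$, where the Maxwell operator $\Delta$ satisfies $\Delta D_x = 1 - xD_x$. The gradient part of the $Z$ line therefore leaves only a contact term, which cancels against the quartic vertex.

The term $X_0$ has no gradient lines. In it, the correlator of $F_{\theta i}$ with $V_i$ is $p = G' - G\tan\frac\theta2$. The three contractions with both field strengths on one line each give $-2(d-1)[\nabla\cdot(pn) + (d-2)p\tan\frac\theta2]GG$, and the other six each give $(d-1)ppG$. The term $X_1$ has one full and one gradient $W$ line, and $X_2$ has two gradient $W$ lines. The results are
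\begin{align*}
X_0 ={}& -3(d-1)[(2w+z)I(\tilde w,\tilde w,\tilde z) - A_{\tilde w}^2 - 2A_{\tilde w}A_{\tilde z}] + k(d^2 - 7d + 9)I, \\
wX_1 ={}& (w-z)^2[dI(\tilde w,w,\tilde z) + Y(z,w,w)/w] \\
&+ (z-2w)[Y(w,z,w) + Q(w,z,w)/w] \\
&+ A_w[(dz - (2d-1)w)A_{\tilde z} - zA_z + (w/d - z)\tau], \\
w^2X_2 ={}& z^2Y(z,w,w) + zQ(z,w,w) + w[z + (1 - \tfrac1d)w]A_w^2 .
\end{align*}

From now on $A$ and $I$ denote flat-space integrals. Primes on $A$ and subscripts on $I$ denote derivatives with respect to squared masses, and $I_1$ is the derivative of $I(x,x,z)$ in its first argument only. The factor $\theta^2$ in (\ref{props}) and the volume element together add $kJ/12$ to $I$, where
\[
J = \textstyle\int\theta^2G_xG_yG_z = 4(z\partial_z^2 + \epsilon\partial_z)I .
\]
With $\alpha_x = (d-2)A_x^2/x^2$, the standard relations~\cite{FJJ} for massless lines become, in the hard region,
\begin{gather*}
I(x,x,0) = -\frac{x\alpha_x}{2(d-3)}, \qquad I_z(x,x,0) = \frac{\alpha_x}{4(5-d)}, \\
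(x-z)I_x(x,0,z) = (d-3)I + A_x'A_z, \qquad (z-x)I_y(x,0,z) = (d-3)I - 2zI_z .
\end{gather*}
The coefficients of $k$ in the seven classes, including $h = -2r$, are then
\begin{align*}
e_1 ={}& Kt\alpha_t\,\frac{(d-2)(d^2 - 4d + 6)}{12(d-3)}, \\
e_2 ={}& -3t^2\alpha_t\Big[\frac d{12} + \frac{d-2}{3(5-d)} + \frac{d-2}{4(d-3)} + \frac{d(d-2)}{4(5-d)(d-3)}\Big], \\
e_3 ={}& -3\big[S((d-2)z + 4t) - (d-1)tz\big]\big[\tfrac d6I_1 + (1 - \tfrac d6)I_z + \tfrac1{12}J\big] \\
& - 3(d-2)S\big[\epsilon I + zI_z + \tfrac d6A_t'(A_z - A_t) + (2 - \tfrac d3)A_tA_z'\big] \\
& + \tfrac12t\big[dA_tA_t' + 3(d-2)I\big], \\
e_4 ={}& -(d-2)w\big\{(d-2)[(9-2d)I + wI_w] + 2(6-d)A_tA_w'\big\} \\
& - t\big\{(d-2)[(3-2d)I + wI_w] - dA_t'A_w\big\}, \\
e_5 ={}& -\tfrac1{12}(d-2)^2(6-d)\textstyle\sum_{x=w,z}n_xI(0,0,x), \\
e_6 ={}& -\sum_{x=w,w,z}x^2\alpha_x\Big[\frac{d^2 - 8d + 6}{12} - \frac{(d-2)(5d-2)}{24(5-d)} - \frac{d+4}{8(d-3)}\Big], \\
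e_7 ={}& (2w^2/z)\,u(z) + (q/2)\,u(0).
\end{align*}
The arguments of $I$ are $(t,t,z)$ in $e_3$, $(t,0,w)$ in $e_4$ and $(w,w,z)$ in $u$. With $\rho = z/w$, the flat limit of $U$ is $-CI + C_1A_w^2 + C_2A_wA_z$, where
\begin{gather*}
C = \tfrac14(z - 4w)[\rho^2 + (8d-12)\rho + 4(d-1)], \\
C_1 = d^2 - 6d + 7 + (2d - \tfrac72)\rho + \tfrac14\rho^2, \qquad C_2 = 2(d-2)(d-1-\rho) - \tfrac12\rho^2,
\end{gather*}
and its coefficient of $k$ is
\begin{align*}
u ={}& C\big[\tfrac d6(2I_1 + I_z) - \tfrac1{12}J\big] + [10(d-1) + (10d-14)\rho + (3-2d)\rho^2]\,wI_1 \\
& + (4-\rho)[(d-1)(1+2\rho) - \rho]\,wI_z + [(d-2)(\rho - \tfrac12\rho^2) - d^2 + 8d - 11]\,I \\
& + [2(d^2 - 5d + 5) + 2(d-1)\rho - \tfrac d3C_1]A_wA_w' \\
& + [2(d-1)(d-3) - \tfrac d6C_2]A_w'A_z + [(1 - \tfrac d6)C_2 - \tfrac12\rho^2]A_wA_z' .
\end{align*}

\section{Where Do the Poles Go?}\label{poles}

The propagators (\ref{props}) give the hard one-loop density
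\begin{gather*}
\kappa\Big\{\frac Td + \frac{dk}{12}\big[(7-d)(2A_w + A_z) - 6A_t\big]\Big\}, \\
T = (d-1)(2wA_w + zA_z) - 12tA_t .
\end{gather*}
The curvature term of the density is $\frac12rf\phi^2$ in $d$ dimensions, and minimal subtraction yields (\ref{oneloop}). Three further contributions arise at the order of $f_2$.

First, the heavy masses are renormalized by $x \to x(1 + \kappa\Gamma_x/2\epsilon\phi^2)$, where the one-loop running of the couplings and of $\phi$ gives
\begin{gather*}
\Gamma_t = 6t - \tfrac{16}3(z-w) - 16s, \qquad \Gamma_w = 6z - 12t - \tfrac{40}3w, \\
\Gamma_z = (88w^2 - 292wz + 182z^2)/3z - 12t .
\end{gather*}

Secondly, the counterterm $3\kappa\lambda^2\phi^4/\epsilon$ must be evaluated at the shifted saddle, $\lambda\phi^2 = -r - \kappa T/\phi^2 + \dots$. Its leading value renormalizes (\ref{scalars}), and the cross term is $6\kappa^2rT/\epsilon\phi^2$, up to a pure double pole.

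Thirdly, since $T \propto \phi^d$, the squared Higgs mass at this saddle is $-2r + \Pi$, with $\Pi = -2\epsilon\kappa T/\phi^2$. The soft Higgs loop gives $\frac12\Pi(3\kappa r/\epsilon + \text{finite})$. This is $-3\kappa^2rT/\phi^2$, plus the multiple of $\beta_0$ that was shown above to be negligible.

Thus $\phi^4f_2$ is $\phi^4\langle M^2\rangle/2\kappa^2$ plus the finite part of
\begin{equation}
\frac{8(d-1)}{d(d-2)}\sum_ae_a + \frac{d-1}{6\epsilon}\big[(7-d)(2\Gamma_wA_w + \Gamma_zA_z) - 6\Gamma_tA_t\big] + \Big(\frac{12}{\epsilon} - 6\Big)T .
\label{master}
\end{equation}
To expand it, insert $A_x = x(\ell_x - 1/\epsilon)$, $A_x' = (1-\epsilon)A_x/x$ and
\[
I = \bar I + \sum_{\rm lines}\Big[\frac{A_x}{\epsilon} + \frac{x}{2\epsilon^2} - \frac{x}{2\epsilon}\Big], \qquad J = \frac2\epsilon + \bar J, \qquad \bar J = 4z\bar I_{zz} - 2,
\]
where $\ell_x$ temporarily includes its ${\cal O}(\epsilon)$ terms. One finds
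\[
\sum_ae_a = -\frac{\nu_t + \nu_w + \nu_z}{2\epsilon^2} + \frac{\nu_0 + \nu_t\ell_t + \nu_w\ell_w + \nu_z\ell_z}{\epsilon} + \sum_a\bar e_a ,
\]
with
\begin{align*}
\nu_t &= 54t^2 - \tfrac{16}3(z-w)t - 16st, \qquad \nu_w = 12tw - \tfrac{32}3w^2 - 6wz, \\
\nu_z &= 6tz - \tfrac{44}3w^2 + \tfrac{146}3wz - \tfrac{127}3z^2, \\
\nu_0 &= 50t^2 + \tfrac19(122w + 13z)t - \tfrac{32}3st - \tfrac{101}3w^2 - \tfrac{32}3wz - \tfrac{85}6z^2 .
\end{align*}

The poles provide two stringent tests. The coefficients of $\ell_x/\epsilon$ in (\ref{master}) are
\[
3\nu_t - 3t\Gamma_t - 144t^2, \qquad 3\nu_w + 3w\Gamma_w + 72w^2, \qquad 3\nu_z + \tfrac32z\Gamma_z + 36z^2,
\]
and all three vanish. The ${\cal O}(\epsilon)$ terms of $\ell_x$ therefore drop out. The remaining simple pole has residue
\begin{align*}
&20st - \tfrac32t^2 + \tfrac{25}3tw + \tfrac{85}6tz + \tfrac{44}3w^2 - \tfrac{256}3wz + \tfrac{629}{12}z^2 \\
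&\quad = \tfrac18\phi^4\big[y_t^2\big(80g_s^2 - 3y_t^2 + \tfrac{45}2g^2 + \tfrac{85}6g'^2\big) - \tfrac{73}8g^4 + \tfrac{39}4g^2g'^2 + \tfrac{629}{24}g'^4\big].
\end{align*}
The bracket is exactly the coefficient of $\kappa^2\lambda$ in the known two-loop $\beta_\lambda$~\cite{FJJ,NNLO}. Since $\lambda\phi^2 \simeq -r$, the two-loop quartic counterterm cancels this pole. None of these seven coefficients was used as an input.

The finite part is
\begin{align}
\phi^4f_2 ={}& 3\sum_{a=1}^7\bar e_a + st\big(\tfrac{46}3 - 72\ell_t\big) + (219t + 24w - 24z)\,t\ell_t \nonumber\\
& + \big(30t - \tfrac{332}3w - 15z\big)w\ell_w + \big(15tz - \tfrac{110}3w^2 + \tfrac{365}3wz - \tfrac{887}6z^2\big)\ell_z \nonumber\\
& + \tfrac{77}4t^2 + \tfrac{1123}{18}tw + \tfrac{1399}{36}tz - \tfrac{1313}9w^2 - \tfrac{2984}9wz + \tfrac{8183}{72}z^2,
\label{f2}
\end{align}
where
\begin{align*}
\bar e_1 ={}& \tfrac23Kt(3\ell_t^2 + 8\ell_t + 5), \qquad \bar e_2 = -t^2(21\ell_t^2 + 98\ell_t + 112), \\
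\bar e_3 ={}& [3tz - 2S(z+2t)](2\bar I_1 + \bar I_z + \tfrac14\bar J) - 6Sz\bar I_z + 3t\bar I \\
& + S[4t\ell_t^2 - 4(z+t)\ell_t\ell_z + 16t\ell_t - (2z+4t)\ell_z + 12t - z] \\
& + 2t^2(\ell_t^2 + 2) - tz(13\ell_t + 5\ell_z + \tfrac52), \\
\bar e_4 ={}& (10t - 4w)\bar I - 2w(2w+t)\bar I_w - 4tw\ell_t\ell_w - 2t(9t+5w)\ell_t \\
& + 4w(w-4t)\ell_w + 5t^2 + 6tw - 4w^2, \\
\bar e_5 ={}& \sum_{x=w,z}\tfrac13n_xx(\ell_x^2 + \tfrac13\pi^2), \qquad \bar e_6 = \sum_{x=w,w,z}x^2(\tfrac{20}3\ell_x^2 + \tfrac{83}3\ell_x + \tfrac{73}2), \\
\bar e_7 ={}& (2w^3/z)\,\bar u - \tfrac13qw(10\ell_w^2 - 34\ell_w - 7), \\
\bar u ={}& \tfrac16(\rho-4)(\rho^2 + 20\rho + 12)(2\bar I_1 + \bar I_z - \tfrac18\bar J) + (30 + 26\rho - 5\rho^2)\bar I_1 \\
& + (4-\rho)(3+5\rho)\bar I_z + (5 + 2\rho - \rho^2)\bar I/w + \tfrac13(10 - \rho^2)\ell_w^2 \\
& + (4 - \tfrac{10}3\rho + 2\rho^2 + \tfrac13\rho^3)\ell_w\ell_z + (\tfrac{38}3 - \tfrac{32}3\rho + \tfrac{17}6\rho^2)\ell_w \\
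& + (4 - \tfrac{28}3\rho + \tfrac{13}2\rho^2 + \tfrac54\rho^3)\ell_z + \tfrac{38}3 + \tfrac{19}6\rho + 2\rho^2 - \tfrac{11}{24}\rho^3 .
\end{align*}
With $L_x = \ell_x + 1$ and $z < 4x$, the standard vacuum integrals are~\cite{FJJ}
\begin{align*}
\bar I(x,x,z) ={}& \tfrac12(z-2x)L_x^2 - zL_xL_z + 4xL_x + 2zL_z - \tfrac52(2x+z) \\
& + 2\sqrt{z(4x-z)}\;{\rm Cl}_2\big(2\arcsin\sqrt{z/4x}\big), \\
\bar I(t,0,w) ={}& (t-w)\big[{\rm Li}_2(w/t) - L_{t-w}\ln(t/w) + \tfrac12L_t^2 - \tfrac16\pi^2\big] \\
& + 2tL_t + 2wL_w - tL_tL_w - \tfrac52(t+w).
\end{align*}
This completes the derivation of (\ref{rate}). As checks on the finite parts, $\bar e_3$ and $\bar e_4$ reduce to the form of $\bar e_5$ as $t\to0$. Similarly, $\bar u$ and the terms of $\bar e_3$ proportional to $S$ reduce to the photon results as $z\to0$.

\section{An Exact Result for the Gluon}

The top--gluon graph can be found without expanding in the mass. Set $d = 4$, $m = \sqrt t$, ${\sf s} = \sin\frac\theta2$ and ${\sf c} = \cos\frac\theta2$. The Dirac equation is
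\[
a' - \frac{3{\sf s}}{2{\sf c}}\,a + mb = 0, \qquad b' + \frac{3{\sf c}}{2{\sf s}}\,b + ma = 0 .
\]
The components $D_T$ and $D_L$ of the gluon propagator across and along the geodesic multiply $a^2+b^2$ and $a^2-b^2$. By current conservation they enter only through $(D_T\sin\theta)' - D_L$. The conformal field-strength correlator fixes this to be $-{\sf c}^2/8\pi^2{\sf s}^2$. The energy density is therefore
\[
-\frac{g_s^2}{\pi^2}\int\big({\sf s}^{-2} - 1\big)(a^2 - b^2).
\]

The second piece is $\int(a^2-b^2) = -\partial_ma(0)$. The first is a boundary term, because the Dirac equation implies
\[
\frac{2(1+t)\sin^3\theta}{{\sf s}^2}(a^2-b^2) = \frac{d}{d\theta}\big[24{\sf c}^4a^2 - 48m\,{\sf s}{\sf c}^3ab - 8(1+4t){\sf s}^2{\sf c}^4(a^2-b^2)\big].
\]
The regular solution $a \propto {\sf c}\;{}_2F_1(2+im,2-im;3;{\sf c}^2)$ behaves at short distances as
\[
\frac{{\sf c}^3a}{\kappa m} = \frac1{{\sf s}^2} + (1+t)\big[\ln{\sf s}^2 + 2\,{\rm Re}\,\psi(2+im) + 2\gamma_E - 1\big] - 2 + \dots .
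\]
With $\Psi = 2\,{\rm Re}\,\psi(2+i\sqrt t) - \ln\hat\mu^2$, substitution gives
\[
4\kappa^2g_s^2\big[6t(1+t)\Psi^2 - (24t+4)\Psi - 8t(1+t)\partial_t\Psi\big],
\]
up to finite mass, quartic and curvature counterterms, which are multiples of $t(1+t)\Psi$, $t^2$ and $t$. These are fixed at large $t$ by the potential $4\kappa^2g_s^2t^2(6L_t^2 - 16L_t + 18)$ and by the $g_s^2$ term of (\ref{f2}).

Finally, subtract the false vacuum and average $\ln\hat\mu = \ln\mu - \sigma$ using (\ref{moments}). The top--gluon term in the flat-space bounce action is $4\kappa g_s^2F_2$, where
\begin{align}
F_2 ={}& t(1+t)\big[\Psi^2 + \tfrac{13}9 - \tfrac43\partial_t\Psi\big] - \tfrac23(4t^2 + 10t + 1)\Psi \nonumber\\
& + \tfrac23\Psi\big|_{t=0} + 3t^2 + \tfrac{43}4t,
\label{F2}
\end{align}
now with $t = y_t^2/|\lambda|$ and $\Psi = 2\,{\rm Re}\,\psi(2+i\sqrt t) - 2\ln(\mu R/2) - \frac53$.

This is the function tabulated in~\cite{AA}. At $t = \mu R = 1$ one has $\Psi = 0.908928$ and $\partial_t\Psi = 0.294234$, so $F_2 = 8.79408$, in agreement with the value $8.794081\ldots$ found there. The slope at $t = 0$ is $4\xi^2 + 12\xi + \frac{169}{12} - 4\zeta(3)$, with $\xi = \gamma_E - \ln2$, which is also the value obtained in~\cite{AA} from the flat-space scalar correlator. These comparisons test the finite terms, including (\ref{M2}), which contributes exactly $t$ to $F_2$.

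\section{What Remains to Be Done?}

To illustrate the size of the new term, take $g_s = 0.5$, $(t,w,z)/\phi^2 = (0.078, 0.066, 0.12)$ and $\delta = 0.009$, which are representative of the region near $\mu_*$. A hand evaluation of (\ref{f2}) at $\mu = \phi$ gives $f_2 \simeq 8.0$, of which 7.5 comes from the $g_s^2$ terms. This raises $B \simeq 2900$ by $2\kappa^2f_2B \simeq 1.9$. The remaining contributions, which were unknown, cancel to a large extent at this point.

I have not integrated the renormalization-group equations from the measured masses, and so do not quote a new central value for the lifetime. The errors in $m_t$ and $\alpha_s$ still move the rate by hundreds of orders of magnitude~\cite{Baratella}. Moreover, $\mu_*$ lies near the Planck scale, where gravity must be added to the flat-space result.

Within the flat-space Standard Model, the first omitted terms are the three-loop potential and the other corrections of order $\bar g^2$ identified above, which include the two-loop terms not enhanced by $1/\lambda$. In the counting (\ref{counting}), the error in $\ln\Gamma$ has been reduced from order $1/\bar g$ to order $\bar g^2$.

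\end{document}
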